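\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\newcommand{\cV}{\mathcal V}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fn}{\mathfrak n}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\pr}{pr}

\title[Averages over submanifolds of arbitrary codimension]{Endpoint local smoothing and maximal estimates for averages over submanifolds of arbitrary codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
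\keywords{local smoothing, maximal function, submanifold, restricted projections}
\subjclass[2020]{42B25, 28A78}

\begin{document}

\begin{abstract}
We study averages over the dilates of a $k$-dimensional real analytic submanifold of $\R^d$, for all $d\ge3$ and $k$, under a generic condition that allows the rotational curvature to vanish at every point. For large $p$, we prove that the local maximal operator is bounded from $L^p$ to $L^q$ if and only if $p\le q\le dp/(d-k)$. We also prove $L^p$--$L^q$ local smoothing estimates with the optimal regularity, endpoint included, when $q/p>(d-1)/(d-k)$ and $p$ is large.
\end{abstract}

\maketitle

\section{Introduction}
Let $d\ge3$, $1\le k\le d-1$, and write $m=d-k$ for the codimension. Put $Q=[-1,1]^k$ and $I=[1,2]$. Let $\Gamma(u)=(u,\Phi(u))$, where $\Phi$ is a real analytic map from an open cube $\mathcal O\supset Q$ to $\R^m$. For a nonzero $\varphi\in C^\infty(\R^k)$ supported in $Q$, we define
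\[
\cA f(x,t)=\int f(x-t\Gamma(u))\varphi(u)\,du .
\]

\subsection*{Local smoothing estimates}
We are concerned with the inequality
\begin{equation}\label{est-LS}
\|\cA f\|_{L^q(\R^d\times I)}\le C\|f\|_{L^p_\gamma(\R^d)},
\end{equation}
for which $\gamma\ge \frac mp-\frac{d+1}q$ is necessary.

For the sphere, \eqref{est-LS} is the local smoothing problem for the wave equation raised by Sogge \cite{So91}. It was solved in the plane by Guth--Wang--Zhang \cite{GWZ}; see \cite{OAI} for higher dimensions. For nondegenerate curves, Ko--Lee--Oh \cite{KLO23} obtained the sharp order for large $p=q$, and Gan--Maldague--Oh \cite{GMO} obtained it for all $p=q\ge2$.

Much less is known when $2\le k\le d-2$. Ham--Ko \cite{HK} proved \eqref{est-LS} with $\gamma>\frac2p-\frac5q$, in a large range of $(p,q)$, for the surface $\Gamma_\circ(u,v)=(u,v,u^2-v^2,2uv)$ in $\R^4$. (See \cite{Sc} for complex dilations of $\Gamma_\circ$.) They pointed out that no general result is available in intermediate dimensions. Their proof rests on the method of stationary phase, and hence on the condition
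\begin{equation}\label{rot}
\det\nabla^2_u(\theta\cdot\Phi)(u)\ne0\quad\text{for all }\theta\in\mathbb S^{m-1}.
\end{equation}
This condition is seldom available. By a theorem of Adams--Lax--Phillips \cite{ALP}, it can hold at a point only if $m\le \rho(k/2)+1$, where $\rho$ is the Radon--Hurwitz function, taken to be $0$ at half-integers. Thus \eqref{rot} forces $m=1$ when $k$ is odd, and forces $k\le2$ when $m=k$. For most $(k,d)$, every submanifold has degenerate normal directions at every point (see also \cite{Gr13}).

We work under a condition that puts no restriction on $(k,d)$. Call $u\in Q$ \emph{exceptional} if it is a non-isolated critical point of $\xi\cdot\Gamma$ for some $\xi\in\R^d\setminus\{0\}$. We say that $\Gamma$ has \emph{isolated tangencies} if the exceptional points form a null set. Examples are $\Gamma_\circ$, every curve not contained in a hyperplane, and, for arbitrary $(k,d)$,
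\begin{equation}\label{example}
\Phi(u)=\Big(\sum_{i=1}^k u_i^2,\ \sum_{i=1}^k u_i^3,\ \dots,\ \sum_{i=1}^k u_i^{m+1}\Big).
\end{equation}

The condition is generic. To see this, consider the stronger requirement that, for every nonzero complex $\xi$, the origin is not a non-isolated complex critical point of $\xi\cdot\Gamma$. Fibre dimension is upper semicontinuous and $\mathbb{CP}^{d-1}$ is compact. So failure of this requirement is an analytic condition on the base point, and an algebraic condition on the coefficients of a polynomial $\Phi$. The requirement therefore implies isolated tangencies. Since \eqref{example} satisfies it, so does a nonempty Zariski open set of polynomial maps of any given degree at least $m+1$.

\begin{thm}\label{LS}
Suppose that $\Gamma$ has isolated tangencies, and let $\beta>\frac{d-1}{d-k}$. There is $p_\beta<\infty$ such that, for $p>p_\beta$ and $\beta p<q<\infty$, the estimate \eqref{est-LS} holds if and only if
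\[
\gamma\ge\frac{d-k}p-\frac{d+1}q .
\]
\end{thm}

\subsection*{Maximal estimates}
We set
\[
\cM f(x)=\sup_{t\in I}|\cA f(x,t)| .
\]
For spheres, the $L^p$ theory is due to Stein \cite{St76} and Bourgain \cite{B86}, and the $L^p$ improving property was determined in \cite{Schlag,SS,Lee}. For nondegenerate curves, the sharp $L^p$ range was found in \cite{KLO22,BGHS} for $d=3$, in \cite{GMO} for $d=4$, and in \cite{GOS} for all $d$. The $L^p$--$L^q$ range for $d=3$ is in \cite{BDH}.

In intermediate dimensions there are sharp $L^p$ improving estimates for a single average without \eqref{rot}; see, for example, \cite{Gr16}. For $\cM$, Ham--Ko \cite{HK} found the $L^p$--$L^q$ range, up to part of its boundary, for surfaces in $\R^4$ satisfying \eqref{rot} and for a class modelled on $(u,v,u^2,v^2)$. They noted that the general problem is open. We solve it for large $p$, for generic submanifolds of every dimension and codimension.

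\begin{thm}\label{max}
Suppose that $\Gamma$ has isolated tangencies. There is $p_0<\infty$ such that, for $p_0<p<\infty$, the operator $\cM$ is bounded from $L^p(\R^d)$ to $L^q(\R^d)$ if and only if
\[
p\le q\le \frac{d}{d-k}\,p .
\]
\end{thm}

Even for $\Gamma_\circ$, the line $q=2p$ in Theorem \ref{max} and the endpoint regularity in Theorem \ref{LS} were left open in \cite{HK}.

\begin{rmk}
We do not compute $p_0$ or $p_\beta$. We do not obtain the sharp diagonal estimate $p=q$ when $k\ge2$, and in particular the $L^3$ problem for $\Gamma_\circ$ posed in \cite{HK} is not settled here. The number $d-1$ in Theorem \ref{LS} comes only from Lemma \ref{cover}. If that lemma holds for all $\alpha>\alpha_\circ$, where $\alpha_\circ\ge m$, the same proof works for $\beta>\alpha_\circ/m$.
\end{rmk}

Our proof uses no asymptotics for the Fourier transform of the surface measure. We bound the overlap of the sheets $x-t\Gamma(Q)$ as $(x,t)$ ranges over a level set of $\cA f$, and we split the scales into three kinds of intervals. Where the level set is very sparse, we use Kaufman's argument \cite{Ka}. Where it has dimension above $d-1$, we slice by curves and apply \cite{KLO23}. On the remaining intervals it is nearly Ahlfors regular, and we prove an optimal projection estimate along the tangent planes of the cone over $\Gamma$ (Theorem \ref{proj}).

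This last estimate is where the degenerate directions are handled. The usual $L^2$ argument loses a power near the degenerate conormals. On each stratum of the conormal bundle, however, the frequency determines the point of tangency in a Lipschitz way. So the $L^2$ argument loses almost nothing on a range of scales that depends on the stratum, and for a regular set any range of scales will do.

Several of the tools are borrowed. The high-low argument for restricted projections is used in \cite{GGGHMW,GGW}, together with decoupling, for families generated by curves. Arguing with an extremal sequence of regular sets follows Orponen \cite{Or}. Splitting the scales according to a branching function comes from Keleti--Shmerkin \cite{KS}, and selecting cubes by density is in the spirit of Heo--Nazarov--Seeger \cite{HNS}. Optimal projection theorems under a different hypothesis, non-concentration near pencils at most scales, were recently proved in \cite{OS,CSWZ}; we do not use them.

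\subsection*{A geometric application}
Wolff \cite{Wo00} used local smoothing to study unions of circles, and the sharp dimension of unions of nondegenerate curves is in \cite{HKLO}. Our method gives the following in every codimension. The second bound is best possible.

\begin{cor}\label{union}
Suppose that $\Gamma$ has isolated tangencies. Let $T\subset\R^d\times(0,\infty)$ be a nonempty Borel set of Hausdorff dimension $\alpha$, and let $F$ contain $x-t\Gamma(Q)$ for every $(x,t)\in T$. Then
\[
\dim_H F\ge k+\frac{d-k}{d-1}\min\{\alpha,d-1\}.
\]
If the packing dimension of $T$ is also $\alpha$, then $\dim_HF\ge\min\{d,k+\alpha\}$.
\end{cor}

\subsection*{Organization of the paper}
Section \ref{sec:pre} states the level set estimate behind both theorems. Its two ingredients are proved in Sections \ref{sec:cover} and \ref{sec:proj}, and they are combined in Section \ref{sec:completion} to prove Theorem \ref{LS}. Theorem \ref{max} and Corollary \ref{union} are proved in Section \ref{sec:max}. The necessary conditions are in Section \ref{sec:nec}.

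\section{Proof of Theorem \ref{LS}: Preliminaries}\label{sec:pre}

From now on $\Gamma$ has isolated tangencies. In particular, its image is not contained in a hyperplane. Constants may depend on $\Gamma$, $\varphi$ and the fixed exponents, and $B_r$ is the ball of radius $r$ about the origin.

For dyadic $\lambda\ge1$, let $\mathcal F_\lambda$ be the set of $f$ with $\|f\|_\infty\le1$ and $\widehat f$ supported in $\{\lambda/2\le|\xi|\le2\lambda\}$. Let $P_\lambda$ be the corresponding Littlewood--Paley projection. Both theorems will follow from the next estimate, in which there is no loss of $\lambda^\epsilon$.

\begin{prop}\label{level}
Let $\beta>(d-1)/m$. There is $C$ such that, for $\lambda\ge C$, $f\in\mathcal F_\lambda\cap L^1$ and $0<\eta\le1$, the set $\{z\in\R^d\times I:|\cA f(z)|\ge\eta\}$ meets at most
\[
C\eta^{-C}\big(\lambda^m\|f\|_1\big)^\beta
\]
dyadic cubes of side $\lambda^{-1}$.
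\end{prop}

We will also use the elementary bound
\begin{equation}\label{bernstein}
\|\cA f\|_{L^\infty(\R^d\times I)}\lesssim\lambda^m\|f\|_1\qquad\text{if }\operatorname{supp}\widehat f\subset B_{2\lambda}.
\end{equation}
It holds because a Schwartz bump of height $\lambda^d$ and width $\lambda^{-1}$ has integral $O(\lambda^{d-k})$ over each sheet.

\subsubsection*{Linearization}
For $z=(x,t)$ we write
\[
y(z,u)=x-t\Gamma(u),\qquad S_z=y(z,Q).
\]
For $w=(w',w'',w_0)\in\R^k\times\R^m\times\R$, let
\[
\pi_uw=w''-w_0\Phi(u)-\nabla\Phi(u)(w'-w_0u).
\]
The kernel of $\pi_u$ is the $(k+1)$-dimensional space
\[
V_u=L_u+\operatorname{span}\{(\partial_i\Gamma(u),0):1\le i\le k\},\qquad L_u=\R\,(\Gamma(u),1),
\]
and $|\pi_uw|\sim\dist(w,V_u)$. For small $w$ put $u^w=u+(w'-w_0u)/(t+w_0)$. Then $y(z+w,u^w)$ and $y(z,u)$ have the same first $k$ coordinates, and Taylor's formula gives
\begin{equation}\label{linear}
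y(z+w,u^w)=y(z,u)+\big(0,\ \pi_uw+O(|w|^2)\big).
\end{equation}

Suppose that $F_a(u)$ is jointly analytic in $(u,a)$, that $a$ ranges over a compact set, and that no $F_a$ vanishes identically. Then on compact sets
\begin{equation}\label{sublevel}
|\{u:|F_a(u)|\le\theta\}|\lesssim\theta^c
\end{equation}
for some $c>0$. This is the standard sublevel set estimate, since at each point some derivative of bounded order is bounded below.

\begin{lem}\label{kaufman}
There are an integer $r_*\ge1$ and $c_1>0$ such that, if $z\neq z'$ are points of $\R^d\times I$ in a cube of side $2^{-r_*}$, then
\[
|\{u\in Q:\dist(y(z,u),S_{z'})\le\rho\}|\lesssim\big(\rho/|z-z'|\big)^{c_1}.
\]
\end{lem}

\begin{proof}
Write $z'=z+h\omega$ with $|\omega|=1$. By \eqref{linear},
\[
y(z',u^{h\omega})-y(z,u)=\big(0,\,hF(u;t,h,\omega)\big),
\]
where $F$ is analytic and $F(u;t,0,\omega)=\pi_u\omega$. Since $S_{z'}$ is part of a Lipschitz graph, $h|F|\lesssim\dist(y(z,u),S_{z'})$. By compactness and \eqref{sublevel}, it suffices to show that $u\mapsto\pi_u\omega$ is not identically zero.

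Suppose that $\omega=(v,b)\in V_u$ for all $u$. Then the vector field $y\mapsto v-by$ is tangent to the submanifold. Its flow consists of translations or homotheties, so the tangent plane is constant along each orbit. Hence all but at most one interior point of $Q$ is exceptional, a contradiction.
\end{proof}

\section{A covering estimate}\label{sec:cover}

We use the following result of Ko--Lee--Oh. It is \cite[Theorem 1.3]{KLO23}, and the uniformity is the case $L=d$ of \cite[Theorem 2.2]{KLO23}.

\begin{thm}\label{KLO}
Let $p=4d-2$, $0<\sigma<2/p$ and $\chi\in C_c^\infty((-1,1))$. Let $\mathbf r:[-1,1]\to\R^d$ be a smooth curve with $|\mathbf r^{(j)}|\le B$ for $0\le j\le3d+1$ and $|\det(\mathbf r',\dots,\mathbf r^{(d)})|\ge1/B$. Then
\[
\Big\|\int g(x-t\mathbf r(s))\chi(s)\,ds\Big\|_{L^p(\R^d\times[2/3,3])}\le C\|g\|_{L^p_{-\sigma}(\R^d)},
\]
where $C$ depends only on $d,\sigma,\chi,B$.
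\end{thm}

We deduce that level sets of $\cA f$ are at most $(d-1)$-dimensional at every scale. In the next lemma $\varphi$ may be any function in $C_c^\infty(\mathcal O)$.

\begin{lem}\label{cover}
Let $\alpha>d-1$. There is $C$ such that, for $f\in\mathcal F_\lambda$, $1\le R\le\lambda$, $0<\eta\le1$ and $z_0\in\R^d\times I$, the set
\[
\{z\in B(z_0,R/\lambda)\cap(\R^d\times I):|\cA f(z)|\ge\eta\}
\]
can be covered by $C\eta^{-C}R^\alpha$ balls of radius $\lambda^{-1}$.
\end{lem}

\begin{proof}
We may assume that $R$ is large and $\eta\ge R^{-1/2}$, since otherwise the trivial bound $CR^{d+1}$ suffices. Fix $\psi\in C_c^\infty(B_1)$ with $\int\psi=0$ and $\widehat\psi\ne0$ on $\{1/2\le|\xi|\le2\}$, and put $\psi_\lambda=\lambda^d\psi(\lambda\,\cdot)$. Then
\[
f=\psi_\lambda*g,\qquad \|g\|_\infty+\lambda^{-1}\|\nabla g\|_\infty\lesssim1 .
\]

\smallskip\noindent\emph{The case $\lambda\le R^3$.} Here we use only that $f=\psi_\lambda*g$ with $\|g\|_\infty\lesssim1$, and we allow $t\in[3/4,5/2]$.

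Choose an analytic arc in $\mathcal O$ whose image under $\Gamma$ contains $d+1$ affinely independent points. The Wronskian of this image is nonzero somewhere. Taking the Taylor polynomial of the arc there, we find a polynomial curve $\mathbf c$ with $\mathbf c(0)=0$ such that
\[
\mathcal W(u)=\det\big(\mathbf r_u'(0),\dots,\mathbf r_u^{(d)}(0)\big),\qquad \mathbf r_u(s)=\Gamma(u+\mathbf c(s)),
\]
is not identically zero. Let $0<\theta<1$ and $h=c\theta$. Fix $\chi\in C_c^\infty((-1,1))$ with $\int\chi=1$, and put
\[
\cA_uf(x,t)=\int f(x-t\mathbf r_u(hs))\chi(s)\,ds .
\]
By the change of variables $u\mapsto u+\mathbf c(hs)$ and \eqref{sublevel},
\begin{equation}\label{slice}
\cA f=\int_{|\mathcal W(u)|\ge\theta}\cA_uf\;\varphi(u)\,du+O(\theta^c).
\end{equation}

Let $|\mathcal W(u)|\ge\theta$, and let $M$ be the matrix with columns $h^j\mathbf r_u^{(j)}(0)/j!$, $1\le j\le d$. Then $\|M^{-1}\|\lesssim\theta^{-C}$. The curve $M^{-1}(\mathbf r_u(hs)-\Gamma(u))$ differs from $(s,\dots,s^d)$ by $O(h/\theta)$ in $C^{3d+1}$. So Theorem \ref{KLO} applies to it with a fixed $B$.

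The kernel $|\det M|\psi_\lambda(M\cdot)$ has mean zero and bounded $L^1$ norm, and it is supported in a ball of radius $\|M^{-1}\|/\lambda$. The Bessel kernel of order $\sigma\in(0,1)$ is $\sigma$-H\"older continuous in $L^1$. Hence convolution with our kernel maps $L^p$ to $L^p_{-\sigma}$ with norm $O(\theta^{-C}\lambda^{-\sigma})$. After the substitution $x\mapsto Mx+t\Gamma(u)$, we obtain, for $p=4d-2$,
\[
\|\cA_u(\psi_\lambda*g)\|_{L^p(\R^d\times[2/3,3])}\lesssim\theta^{-C}\lambda^{-\sigma}\|g\|_p .
\]
On $B(z_0,2R/\lambda)$, the function $\cA_u(\psi_\lambda*g)$ depends only on the values of $g$ within $O(R/\lambda)$ of an arc of bounded length. So we may replace $\|g\|_p^p$ by $C(R/\lambda)^{d-1}$.

Now take $N$ points of the level set that are $\lambda^{-1}$-separated. Since $|\nabla\cA f|\lesssim\lambda$, we have $|\cA f|\ge\eta/2$ on the balls of radius $c\eta/\lambda$ about them. Choose $\theta=(c\eta)^C$ so that the error in \eqref{slice} is at most $\eta/4$. Minkowski's inequality gives
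\[
N(\eta/\lambda)^{d+1}\eta^p\lesssim\eta^{-C}\lambda^{-\sigma p}(R/\lambda)^{d-1}.
\]
Thus $N\lesssim\eta^{-C}\lambda^{2-\sigma p}R^{d-1}$. Since $\lambda\le R^3$, the claim follows by taking $\sigma$ close to $2/p$.

\smallskip\noindent\emph{The case $\lambda>R^3$.} We reduce this to the first case by stretching $g$ away from the sheet $S_{z_0}$. Put
\[
G(v,b)=g\big(y(z_0,v)+(0,b)/\lambda\big),\qquad v\in\mathcal O,\ b\in\R^m .
\]
This function is bounded, and Lipschitz in $b$ with constant $O(1)$. For $|w|\le2R$, the substitution $u=v^{w/\lambda}$ and \eqref{linear} give
\begin{equation}\label{transplant}
\cA g(z_0+w/\lambda)=\int G(v,\pi_vw)\varphi(v)\,dv+O(R^2/\lambda).
\end{equation}
Let $\lambda_1=R^3$. Define $g_1$ by $g_1(y(z_0,v)+(0,b)/\lambda_1)=G(v,b)$, and $g_1=0$ elsewhere. Then \eqref{transplant} also holds for $(g_1,\lambda_1)$, with the same integral. Since $\cA$ commutes with convolution in $x$,
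\[
\cA(\psi_\lambda*g)(z_0+w/\lambda)=\cA(\psi_{\lambda_1}*g_1)(z_0+w/\lambda_1)+O(R^{-1}),\qquad|w|\le R .
\]
The error is less than $\eta/2$, so the first case applied to $g_1$ and $\lambda_1$ finishes the proof.
\end{proof}

\section{A projection estimate for regular sets}\label{sec:proj}

In this section $\cV_u$ denotes either $L_u$ or $V_u$. We put $W_u=\cV_u^\perp$ and write $\pr_u$ for the orthogonal projection onto $W_u$. Let $\ell=\dim\cV_u$, and let $j=1$ for $L_u$ and $j=k$ for $V_u$.

A finite set $X\subset\R^{d+1}$ is \emph{$(\alpha,A)$-regular} if it is $1$-separated and, for all $1\le r\le\rho$, its intersection with any ball of radius $\rho$ can be covered by $A(\rho/r)^\alpha$ balls of radius $r$. Let $\nu$ be the product of counting measure on $X$ and Lebesgue measure on $Q$. Fix $0\le\alpha\le d+1$, and consider the following statement.

\begin{quote}
$\mathrm P(\mu)$: For every $\epsilon>0$ there is $\tau>0$ such that, if $R\ge1/\tau$ and $X$ is an $(\alpha,R^\tau)$-regular subset of a ball of radius $R$, then
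\[
\nu\big\{(z,u):\#\big(X\cap(z+\cV_u+B_3)\big)\ge R^{\mu+\epsilon}\big\}\le R^{\alpha-\tau}.
\]
\end{quote}

\begin{thm}\label{proj}
$\mathrm P(\mu_0)$ holds with $\mu_0=\max\{\alpha-\dim W_u,0\}$. That is, it holds with $\max\{\alpha-d,0\}$ for $L_u$ and with $\max\{\alpha-m,0\}$ for $V_u$.
\end{thm}

We first stratify the frequencies. We use the basic properties of globally subanalytic sets and functions, namely stability under first-order definitions, stratification, and the \L ojasiewicz inequality; see \cite{DM}.

The set of exceptional points is subanalytic and null. Hence its closure $\mathcal B$ has dimension less than $k$, and the $\rho$-neighborhood of $\mathcal B$ has measure $O(\rho^c)$. Let
\[
Z=\{(u,\zeta):u\in Q,\ \zeta\in W_u,\ |\zeta|\le1\},\qquad Z_*=\{(u,\zeta)\in Z:u\in\mathcal B\text{ or }\zeta=0\}.
\]
The fibres of the projection $Z\setminus Z_*\ni(u,\zeta)\mapsto\zeta$ have dimension at most $k-j$. For $L_u$ this is because $\Gamma$ does not lie in a hyperplane. For $V_u$ it is because the fibre over $\zeta=(\xi,\zeta_0)$ consists of isolated critical points of $\xi\cdot\Gamma$.

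\begin{lem}\label{strat}
There are compact sets $Z=Z_0\supset Z_1\supset\dots\supset Z_N=Z_*$ and a constant $C$ such that, for $i<N$, $0<r,\rho\le1$ and $\zeta\in\R^{d+1}$,
\[
\big|\{u\in Q:\dist((u,\zeta),Z_i)\le r,\ \dist((u,\zeta),Z_{i+1})\ge\rho\}\big|\le C\rho^{-C}r^j .
\]
\end{lem}

\begin{proof}
Suppose that a compact subanalytic set $Z_i\supsetneq Z_*$ has been constructed. For $J\subset\{1,\dots,k\}$ with $\#J=k-j$, let $u_J$ denote the corresponding coordinates of $u$. For $a=(u,\zeta)\in Z_i$ put
\[
h(a)=\min\Big\{1,\ \max_J\ \inf_{\substack{a'=(u',\zeta')\in Z_i\\ u'\ne u}}\Big(\frac{|u_J-u'_J|+|\zeta-\zeta'|}{|u-u'|}+|a-a'|\Big)\Big\}.
\]
Let $Z_{i+1}$ be the union of $Z_*$ and the set of points of $Z_i$ near which $h$ is not bounded below by a positive constant. It is compact and subanalytic.

Off a subset of $Z_i\setminus Z_*$ of smaller dimension, $Z_i$ is locally a manifold on which the projection to $\zeta$ has constant rank. The kernel of the differential of this projection lies in the $u$-directions and has dimension at most $k-j$. So $(u_J,\zeta)$ is an immersion for some $J$, and $h$ is locally bounded below. Hence $\dim(Z_{i+1}\setminus Z_*)<\dim(Z_i\setminus Z_*)$, and the construction ends at $Z_*$.

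By compactness and the \L ojasiewicz inequality, $h\ge\theta:=c\rho^C$ at all points of $Z_i$ at distance at least $\rho/2$ from $Z_{i+1}$. We may assume $r\le c\theta$, since otherwise the bound is trivial. Each $u$ in the set to be estimated is within $r$ of some $u^*$, where $(u^*,\zeta^*)\in Z_i$, $|\zeta^*-\zeta|\le r$ and $h(u^*,\zeta^*)\ge\theta$.

Sort these points according to the maximizing $J$, the cube of side $c\theta$ containing $u^*$, and the cube of side $r$ containing $u^*_J$. There are $O(\theta^{-k}r^{j-k})$ classes. Two points of one class are within $\theta/2$ of each other, so by the definition of $h$ their $u$-coordinates differ by $O(r/\theta)$. The total measure is therefore $O(\theta^{-2k}r^j)$.
\end{proof}

We also need a rescaled form of $\mathrm P(\mu)$. Asymptotic notation refers to a sequence along which $R\to\infty$.

\begin{lem}\label{rescale}
Assume $\mathrm P(\mu)$. For every $\epsilon>0$ there is $\tau>0$ with the following property. Let $X\subset B_R$ be $(\alpha,R^{o(1)})$-regular, let $1\le r\le\rho\lesssim R$, and suppose $\rho/r\ge R^c$ for some fixed $c>0$. Then, outside a set of pairs $(z,u)$ of measure $R^{\alpha+o(1)}(\rho/r)^{-\tau}$, the set $X\cap B(z,\rho)\cap(z+\cV_u+B_r)$ can be covered by $(\rho/r)^{\mu+\epsilon}$ balls of radius $r$.
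\end{lem}

\begin{proof}
Cover $X$ by $R^{o(1)}(R/\rho)^\alpha$ balls of radius $\rho$. In the double of each, take a maximal $r$-separated subset of $X$, dilate it by $1/r$, and apply $\mathrm P(\mu)$ with $\epsilon/2$. Replacing points by their neighbors in this subset changes $B_r$ to $B_{3r}$, and each point of the subset represents at most $R^{o(1)}r^\alpha$ points of $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{proj}]
We treat $L_u$ first and then $V_u$. The two proofs differ only in Step 3, where the result for $L_u$ is used for $V_u$.

The statement $\mathrm P(\alpha)$ is trivial, and the set of $\mu$ for which $\mathrm P(\mu)$ holds is closed. Let $\mu$ be its least element in $[\mu_0,\alpha]$, and suppose that $\mu>\mu_0$. Then there are $R\to\infty$, $(\alpha,R^{o(1)})$-regular sets $X\subset B_R$, and sets $G\subset X\times Q$ such that
\begin{equation}\label{heavy}
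\nu(G)\ge R^{\alpha-o(1)},\qquad\#\big(X\cap(z+\cV_u+B_3)\big)\ge R^{\mu-o(1)}\quad\text{for }(z,u)\in G .
\end{equation}
Put $\epsilon=(\mu-\mu_0)/10$. Let $\tau$ be given by Lemma \ref{rescale} for this $\epsilon$; in the case of $V_u$, take $\tau$ to be valid also for the result already proved for $L_u$. Let $\kappa>0$ be small in terms of $\epsilon$, $\tau$, $d$ and the constant in Lemma \ref{strat}. We set
\[
K_i=R^{\kappa^{i+1}},\qquad0\le i\le N .
\]

\smallskip\noindent\emph{Step 1: the projections of $G$ are sparse.}
Apply Lemma \ref{rescale} with $(\rho,r)=(2R,10K_i)$ and with its parameter $\epsilon$ tending to $0$ slowly. After removing a negligible part of $G$, we have
\[
\#\big(X\cap(z+\cV_u+B_{10K_i})\big)\le R^{o(1)}(R/K_i)^\mu K_i^\alpha
\]
for all $(z,u)\in G$ and all $i$. We also remove the pairs with $\dist(u,\mathcal B)\le3/K_N$.

Let $\mathcal E_u$ be a maximal $7$-separated subset of $\{\pr_uz:(z,u)\in G\}$, chosen measurably in $u$. The slabs in \eqref{heavy} over distinct points of $\mathcal E_u$ are disjoint. Therefore
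\begin{equation}\label{sparse}
\#\big(\mathcal E_u\cap B(y,K_i)\big)\le R^{o(1)}K_i^{\alpha-\mu}\qquad\text{for all }y\in W_u .
\end{equation}

\smallskip\noindent\emph{Step 2: frequency decomposition.}
Let $\omega\ge0$ be a radial Schwartz function on $W_u$ with $\omega\ge1$ on $B_7$ and $\widehat\omega$ supported in $B_1$. Put
\[
g_u=\sum_{y\in\mathcal E_u}\omega(\cdot-y),\qquad F_u=g_u\circ\pr_u .
\]
Then $F_u\ge0$, and $F_u(z)\ge1$ for $(z,u)\in G$.

By mollifying in $\zeta$, choose $0\le\chi_i(u,\zeta)\le1$ with $|\partial_\zeta^a\chi_i|\lesssim K_i^{|a|}$, equal to $1$ within $1/K_i$ of $Z_i$ and to $0$ beyond distance $3/K_i$. The multipliers
\[
b_i=\chi_i\prod_{i'>i}(1-\chi_{i'})
\]
satisfy the same derivative bounds and sum to $1$ on $Z$. Thus $F_u=\sum_{i=0}^NF_u^i$, where $F_u^i=(b_i(u,D)g_u)\circ\pr_u$.

The inverse Fourier transform of $b_i(u,\cdot)\widehat\omega$ on $W_u$ is $O((1+|y|/K_i)^{-M})$ for every $M$. For $i=N$ there is an extra factor $K_N^{-\dim W_u}$, since the multiplier is supported in $|\zeta|\le3/K_N$ whenever $\mathcal E_u\neq\emptyset$. By \eqref{sparse} and $\mu>\alpha-\dim W_u$,
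\begin{equation}\label{sup}
\|F_u^i\|_\infty\lesssim K_i^{d+1},\qquad\|F_u^N\|_\infty\le R^{o(1)}K_N^{\alpha-\mu-\dim W_u}\le R^{-c}.
\end{equation}

Let $i<N$ and $K=K_i$. For a ball $B$ of radius $K$, let $\psi_B$ be a bump function adapted to $B$, with $\psi_B\ge1$ on $B$ and Fourier support in $B_{1/K}$. We claim that
\begin{equation}\label{localL2}
\|\psi_BF_u^i\|_2^2\le R^{o(1)}K^{\ell+\alpha-\mu}.
\end{equation}
Indeed, split $g_u$ according to the cube of side $K$ that contains the point $y\in\mathcal E_u$. If $g$ is the piece belonging to a cube with center $y_0$, then Plancherel's theorem, the Leibniz rule and \eqref{sparse} give
\[
\big\|(1+|\cdot-y_0|/K)^Mb_i(u,D)g\big\|_{L^2(W_u)}^2\le R^{o(1)}K^{\alpha-\mu}.
\]
Summing over the cubes and integrating along $\cV_u$ proves \eqref{localL2}.

If $\zeta$ is in the Fourier support of $\psi_BF_u^i$, then $(u,\zeta)$ is within $4/K$ of $Z_i$ and at distance at least $1/(2K^\kappa)$ from $Z_{i+1}$. By Lemma \ref{strat}, for each $\zeta$ this happens for a set of $u$ of measure $O(K^{C\kappa-j})$. For a cube $\fq\subset Q$, let $F_\fq^i=|\fq|^{-1}\int_\fq F_u^i\,du$. Plancherel's theorem, the Cauchy--Schwarz inequality and \eqref{localL2} yield
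\begin{equation}\label{orth}
\|\psi_BF_\fq^i\|_2^2\le R^{o(1)}|\fq|^{-1}K^{C\kappa-j+\ell+\alpha-\mu}.
\end{equation}

\smallskip\noindent\emph{Step 3: typical points.}
For each $i<N$ we define a partition $\mathcal Q_i$ of $Q$ into cubes, and for each $\fq\in\mathcal Q_i$ a symmetric convex body $\Pi$ and a set $X_\fq\subset X$. With $K=K_i$, they will have the following properties.
\begin{enumerate}
\item[(a)] The Fourier support of $\psi_BF_\fq^i$ lies in a bounded dilate of the polar body of $\Pi$, and $|\Pi||\fq|\sim K^{\ell-j}$.
\item[(b)] Every translate of $\Pi$ contains $O(K^{\mu-3\epsilon})$ points of $X_\fq$.
\item[(c)] The complement of $\Omega_i=\bigcup_{\fq\in\mathcal Q_i}X_\fq\times\fq$ has measure at most $R^{\alpha+o(1)}K^{-\tau/2}$.
\end{enumerate}
For $L_u$, take $\mathcal Q_i=\{Q\}$, $\Pi=B_1$ and $X_Q=X$. These properties are then clear, because $\mu\ge10\epsilon$.

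For $V_u$, let $\mathcal Q_i$ consist of dyadic cubes of side $\sim K^{-1/2}$. If $\fq$ has center $v$, let
\[
\Pi=(L_v\cap B_K)+(V_v\cap B_{K^{1/2}})+B_1 .
\]
Then $|\Pi|\sim K^{1+k/2}$. For $u\in\fq$, the vector $(\Gamma(v),1)$ is within $O(K^{-1})$ of $V_u$, and unit vectors of $V_v$ are within $O(K^{-1/2})$ of $V_u$. This gives (a).

Put $\mu_L=\max\{\alpha-d,0\}\le\mu_0$. Let $X_\fq$ be the set of $z\in X$ such that
\begin{itemize}
\item $X\cap(z+2\Pi)$ can be covered by $K^{\mu_L/2+\epsilon}$ balls of radius $K^{1/2}$;
\item $X\cap(z+2\Pi)\cap B(z,2K^{1/2})$ has at most $K^{\mu/2+\epsilon}$ points.
\end{itemize}
A translate of $\Pi$ lies in $z+2\Pi$ for each of its points $z$. So it contains at most $K^{(\mu_L+\mu)/2+2\epsilon}\le K^{\mu-3\epsilon}$ points of $X_\fq$, which is (b). For every $u\in\fq$ we have
\[
2\Pi\subset B_{CK}\cap(L_u+B_{CK^{1/2}}),\qquad2\Pi\cap B_{2K^{1/2}}\subset V_u+B_C .
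\]
Hence (c) follows from Lemma \ref{rescale}, applied once to $L_u$ with $\mathrm P(\mu_L)$ and once to $V_u$ with $\mathrm P(\mu)$.

\smallskip\noindent\emph{Step 4: the contradiction.}
By (a), $|\psi_BF_\fq^i|^2$ is bounded at each point by a rapidly decaying average of itself over translates of $\Pi$. Together with (b), this gives
\[
\sum_{z\in X_\fq\cap B}|F_\fq^i(z)|^2\lesssim\frac{K^{\mu-3\epsilon}}{|\Pi|}\|\psi_BF_\fq^i\|_2^2 .
\]
We use \eqref{orth} and sum over $R^{o(1)}(R/K)^\alpha$ balls $B$ covering $X$. If $C\kappa\le\epsilon$, we obtain
\begin{equation}\label{gain}
\sum_{z\in X_\fq}|F_\fq^i(z)|^2\le R^{\alpha+o(1)}K_i^{-2\epsilon}.
\end{equation}

Let $\Omega^i=\bigcap_{i\le i'<N}\Omega_{i'}$ and $\Omega=\Omega^0$. By (c) and \eqref{heavy},
\begin{equation}\label{lower}
\int_\Omega F_u(z)\,d\nu\ge\nu(G\cap\Omega)\ge R^{\alpha-o(1)}.
\end{equation}
By \eqref{sup}, the contribution of $F^N_u$ to this integral is at most $R^{\alpha-c}$.

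Let $i<N$. The partitions $\mathcal Q_{i'}$ with $i'\ge i$ are coarser than $\mathcal Q_i$. So $\Omega^i$ is a union of sets $X'_\fq\times\fq$ with $\fq\in\mathcal Q_i$ and $X'_\fq\subset X_\fq$. By \eqref{gain} and the Cauchy--Schwarz inequality,
\[
\Big|\int_{\Omega^i}F^i_u(z)\,d\nu\Big|\le\sum_{\fq\in\mathcal Q_i}|\fq|\sum_{z\in X_\fq}|F_\fq^i(z)|\le R^{\alpha+o(1)}K_i^{-\epsilon}.
\]
Finally, for $i\ge1$, (c) and \eqref{sup} give
\[
\int_{\Omega^i\setminus\Omega}|F^i_u(z)|\,d\nu\le R^{\alpha+o(1)}K_{i-1}^{-\tau/2}K_i^{d+1}\le R^{\alpha-c},
\]
provided $\kappa(d+1)<\tau/2$. Summing in $i$, we contradict \eqref{lower}.
\end{proof}

\section{Proof of Theorem \ref{LS}}\label{sec:completion}

Let $\delta=2^{-n}$. A \emph{$\delta$-set} is a finite subset $X$ of $\R^d\times I$ with at most one point in each dyadic cube of side $\delta$. We write $\cD_s(X)$ for the dyadic cubes of side $2^{-s}$ that meet $X$, and $\PP$ for $\nu$ normalized to be a probability measure on $X\times Q$. If $E\subset\R^d$ is a union of dyadic cubes of side $\delta$, then $\#E$ is the number of these cubes.

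For $G\subset X\times Q$, let $\mult(G)$ be the maximum, over dyadic cubes $b\subset\R^d$ of side $\delta$, of
\[
\#\{z\in X:\ y(z,u)\in b\text{ for some }u\text{ with }(z,u)\in G\}.
\]
For fixed $z$ and $b$, the set of $u$ with $y(z,u)\in b$ has measure $O(\delta^k)$. Therefore
\begin{equation}\label{count}
\nu(G)\lesssim\delta^k\,\#E\,\mult(G)\qquad\text{if }y(G)\subset E .
\end{equation}

For integers $r_*\le r\le s\le n$, let $\fn_{r,s}(z,u)$ be the number of cubes of $\cD_s(X)$ that lie in the same cube of $\cD_r(X)$ as $z$ and contain a point $z'\in X$ with $\dist(y(z,u),S_{z'})\le d\,2^{-s}$. If $X$ lies in one dyadic cube of side $2^{-r}$, the definitions give
\begin{equation}\label{product}
\mult(G)\le\Big(\sup_G\fn_{r,s}\Big)\max_{D\in\cD_s(X)}\mult\big(G\cap(D\times Q)\big).
\end{equation}
By iteration, $\mult(G)$ is at most the product of the numbers $\sup_G\fn$ over the intervals of any partition of $[r,n]$.

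\begin{lem}\label{window}
Given $0\le\alpha\le d+1$ and $\epsilon>0$, there is $\tau>0$ with the following property. Let $r_*\le r<s\le\min\{2r,n\}$ and $K=2^{s-r}\ge1/\tau$. Suppose that, up to factors of $K^\tau$, all cubes of $\cD_s(X)$ contain the same number of points of $X$, and each cube of $\cD_{r'}(X)$ contains $2^{\alpha(s'-r')}$ cubes of $\cD_{s'}(X)$ whenever $r\le r'\le s'\le s$. Then
\[
\PP\big(\fn_{r,s}>K^{\max\{\alpha-m,0\}+\epsilon}\big)\le K^{-\tau}.
\]
\end{lem}

\begin{proof}
Fix $D\in\cD_r(X)$. Since $2^{-2r}\le2^{-s}$, \eqref{linear} shows that every $z'$ counted in $\fn_{r,s}(z,u)$ lies in $z+V_u+B_{C2^{-s}}$. Take a maximal $C2^{-s}$-separated subset of $X\cap D$ and dilate it by $2^s/C$. The resulting set is $(\alpha,O(K^\tau))$-regular and has $\gtrsim K^{\alpha-\tau}$ points. Each of its points represents a proportion at most $K^{-\alpha+C\tau}$ of $X\cap D$.

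Apply Theorem \ref{proj} for $V_u$ with $\epsilon/2$, and let $\tau_1$ be the exponent it provides. The conditional probability on $D$ is then $O(K^{C\tau-\tau_1})$, which suffices if $\tau$ is small compared with $\tau_1$.
\end{proof}

Let $X$ be a $\delta$-set in a dyadic cube of side $2^{-r_0}=R\delta$, where $R\to\infty$, and put $a(s)=\log_2\#\cD_s(X)$. We call $X$ \emph{uniform} if each cube of $\cD_r(X)$ contains $2^{a(s)-a(r)}$ cubes of $\cD_s(X)$, up to a factor $R^{o(1)}$, for all $r_0\le r\le s\le n$. Every $X$ has a uniform subset of size $R^{-o(1)}\#X$. To find it, pigeonhole the number of children at $M$ equally spaced scales, from the finest to the coarsest. This loses a factor $(C\log R)^M$, and we let $M\to\infty$ slowly.

\begin{prop}\label{local}
Let $\alpha>d-1$ and $\epsilon>0$. There is $\tau>0$ with the following property. Let $X$ be a nonempty $\delta$-set in a dyadic cube of side $R\delta\le2^{-r_*}$, where $R\ge1/\tau$, and suppose that
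\[
\#(X\cap B(z,\rho))\le R^\tau(\rho/\delta)^\alpha\qquad\text{for all }z\text{ and }\rho\ge\delta .
\]
Then there are $X'\subset X$ with $\#X'\ge R^{-\epsilon}\#X$ and $G\subset X'\times Q$ such that
\[
\nu(G)\ge(1-R^{-\tau})\,\nu(X'\times Q),\qquad\mult(G)\le R^\epsilon(\#X)^{1-m/\alpha}.
\]
\end{prop}

\begin{proof}
Suppose that this fails along a sequence with $\tau\to0$. We replace $X$ by a uniform subset, which will be $X'$. Write $R\delta=2^{-r_0}$ and extend $a$ linearly between integers. After passing to a subsequence, the functions
\[
\sigma\mapsto\frac{a(r_0+\sigma(n-r_0))}{n-r_0}
\]
converge uniformly on $[0,1]$ to a nondecreasing $(d+1)$-Lipschitz function $A$. We have $A(0)=0$ and $\#X=R^{A(1)+o(1)}$, and the hypothesis gives
\begin{equation}\label{KT}
A(1)-A(\sigma)\le\alpha(1-\sigma).
\end{equation}

An interval $J=[\sigma_1,\sigma_2]\subset[0,1]$ corresponds to the integers $r,s$ nearest to $r_0+\sigma_i(n-r_0)$. Write $\Delta_J=A(\sigma_2)-A(\sigma_1)$. We say that $\theta$ is \emph{admissible} for $J$ if $\PP(\fn_{r,s}>R^\theta)\le R^{-c}$ for some fixed $c>0$ and all late terms of the sequence. Trivially, $(d+2)|J|$ is admissible. Fix a small $\epsilon'>0$. We show that
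\begin{equation}\label{admissible}
(1-m/\alpha)\Delta_J+2\epsilon'|J|
\end{equation}
is admissible for two kinds of intervals.

\smallskip\noindent\emph{Intervals of the first kind.}
Suppose that $\sigma_1>0$ and that $A'(\sigma_1)=\alpha_1\le\alpha$ exists. If $\sigma_2-\sigma_1$ is small enough, then $s\le2r$ and the hypotheses of Lemma \ref{window} hold for $(\alpha_1,\epsilon')$. Since $\alpha\ge m$, we have $\max\{\alpha_1-m,0\}\le(1-m/\alpha)\alpha_1$. So \eqref{admissible} is admissible for all sufficiently short intervals starting at $\sigma_1$.

\smallskip\noindent\emph{Intervals of the second kind.}
Suppose that $A(\sigma)-A(\sigma_1)\ge\alpha(\sigma-\sigma_1)$ on $J$, with equality at $\sigma_2$. Put $e=\epsilon'|J|$ and $M=R^{\Delta_J-m|J|+2e}$. The exponent of $M$ equals \eqref{admissible}.

Fix $D\in\cD_r(X)$, and choose one point of $X$ in each cube of $\cD_s(X)$ inside $D$. Let $H$ be the set of $y\in\R^d$ that lie within $C2^{-s}$ of more than $M$ of the corresponding sheets. Then
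\[
|H|\le M^{-1}R^{\Delta_J+o(1)}2^{-ms}\le R^{-2e+o(1)}2^{-mr}.
\]
If $z\in X\cap D$ and $\fn_{r,s}(z,u)>M$, then $B(y(z,u),2^{-s})\subset H$. Let $g$ be the convolution of $\mathbf 1_H$ with a positive bump function of integral $1$ at scale $2^{-s}$, with Fourier support in $B_{2^s}$. Let $\cA_1$ be the averaging operator with a nonnegative amplitude $\varphi_1\ge\mathbf 1_Q$ in $C_c^\infty(\mathcal O)$. Then the conditional probability of $\fn_{r,s}>M$ on $D$ is at most $C$ times the average of $\cA_1g$ over $X\cap D$.

By \eqref{bernstein}, the frequencies of $g$ below $2^rR^{e/m}$ contribute at most $R^{-e+o(1)}$ to this average. There remain $O(\log R)$ pieces $P_\lambda g$, with $2^rR^{e/m}\lesssim\lambda\lesssim2^s$, and each is $O(1)$ in $L^\infty$. Fix $\alpha'\in(d-1,\alpha)$ and a small $c'>0$. By Lemma \ref{cover}, the part of $X\cap D$ where $|\cA_1P_\lambda g|\ge R^{-c'}$ is covered by $O(R^{Cc'}(2^{-r}\lambda)^{\alpha'})$ balls of radius $1/\lambda$. By the assumption on $J$, each such ball contains a proportion at most $R^{o(1)}(2^{-r}\lambda)^{-\alpha}$ of $X\cap D$. So the average of $|\cA_1P_\lambda g|$ over $X\cap D$ is
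\[
O\big(R^{-c'}+R^{Cc'-(\alpha-\alpha')e/m+o(1)}\big).
\]
If $c'$ is small, this is a negative power of $R$. Hence \eqref{admissible} is admissible.

\smallskip\noindent\emph{Covering $[0,1]$.}
Let $h(\sigma)=A(\sigma)-\alpha\sigma$, and let $U$ be the open set of $\sigma$ with $h(\sigma)>\min_{[0,\sigma]}h$. By \eqref{KT}, $h$ attains its minimum at $1$. Hence the closure of each component of $U$ is an interval of the second kind. At almost every point outside $U$ we have $A'\le\alpha$.

Choose finitely many components that cover $U$ up to measure $\epsilon'$. By Vitali's theorem, choose finitely many intervals of the first kind, disjoint from each other and from these components, that cover $[0,1]\setminus U$ up to measure $\epsilon'$. Use the trivial exponent on the remaining gaps. We obtain a fixed finite partition of $[0,1]$ with admissible exponents whose sum is at most $(1-m/\alpha)A(1)+C\epsilon'$.

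Let $G$ be the set where all the corresponding bounds hold. Then $\PP(G)\ge1-O(R^{-c})$, and \eqref{product} gives $\mult(G)\le R^{C\epsilon'+o(1)}(\#X)^{1-m/\alpha}$. For small $\epsilon'$ this contradicts the choice of the sequence.
\end{proof}

The loss $R^\epsilon$ in Proposition \ref{local} will be absorbed by applying it only in cubes that contain a power of $R$ points. Between such cubes we use Lemma \ref{kaufman}, which has no loss.

\begin{prop}\label{incidence}
Let $\alpha>d-1$ and $\beta>\alpha/m$. There is $C$ with the following property. Let $n\ge r_*$ and $\Lambda\ge1$, let $X$ be a $\delta$-set in a dyadic cube of side $2^{-r_*}$, and let $E\subset\R^d$ be a union of dyadic cubes of side $\delta$. Suppose that
\[
\#(X\cap B(z,\rho))\le\Lambda(\rho/\delta)^\alpha\quad\text{for all }z\text{ and }\rho\ge\delta,
\]
and that $|\{u\in Q:y(z,u)\in E\}|\ge\Lambda^{-1}$ for all $z\in X$. Then
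\[
\#X\le C\Lambda^C(\delta^k\#E)^\beta .
\]
\end{prop}

\begin{proof}
Let $c_0=c_1/2$, with $c_1$ from Lemma \ref{kaufman}. Call a dyadic cube $D$ of side $2^{-r}$, $r_*\le r\le n$, \emph{heavy} if $\#(X\cap D)\ge2^{c_0(n-r)}$. Every point of $X$ lies in a unique maximal heavy cube. Let $\mathcal H_r$ be the family of maximal heavy cubes of side $2^{-r}$, and let $X^r$ be the part of $X$ that they contain.

Fix $r$ with $X^r\neq\emptyset$ and put $R=2^{n-r}$. All cubes of $\mathcal H_r$ contain a comparable number $N\ge R^{c_0}$ of points. Indeed, if $r=r_*$ there is only one such cube, and otherwise their parents are not heavy. By maximality, a dyadic cube of side $2^{-r'}$, $r_*\le r'<r$, contains at most $2^{c_0(r-r')}$ members of $\mathcal H_r$. Computing $\fn$ with respect to $X^r$, we get from Lemma \ref{kaufman}
\[
\int_Q\fn_{r_*,r}(z,u)\,du\lesssim\sum_{r'\le r}2^{(c_0-c_1)(r-r')}\lesssim1\qquad(z\in X^r).
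\]
Hence each $z\in X^r$ has a set of $u$ of measure at least $1/(2\Lambda)$ on which $y(z,u)\in E$ and $\fn_{r_*,r}(z,u)\lesssim\Lambda$. Let $G_0$ be the set of these pairs.

Put $\epsilon=c_0(m/\alpha-1/\beta)/3>0$, and let $\tau$ be given by Proposition \ref{local}. We claim that
\begin{equation}\label{class}
\#X^r\lesssim\Lambda^CR^{-\epsilon}\,\delta^k\#E\,(\#X)^{1-1/\beta}.
\end{equation}
Suppose first that $R<1/\tau$ or $R^\tau<4|Q|\Lambda$. Then $R\lesssim\Lambda^C$. By \eqref{product}, $\mult(G_0)\lesssim\Lambda R^{d+1}$, and \eqref{class} follows from \eqref{count} because $\beta>1$.

Otherwise, apply Proposition \ref{local} in each cube of $\mathcal H_r$, and let $G$ be the intersection of $G_0$ with the union of the resulting sets. Then
\[
\nu(G)\ge\frac{R^{-\epsilon}\#X^r}{4\Lambda},\qquad\mult(G)\lesssim\Lambda R^\epsilon N^{1-m/\alpha}\le\Lambda R^{-2\epsilon}N^{1-1/\beta},
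\]
by \eqref{product} and $N\ge R^{c_0}$. Again \eqref{class} follows from \eqref{count}.

Summing \eqref{class} over $r$ gives $(\#X)^{1/\beta}\lesssim\Lambda^C\delta^k\#E$, as required.
\end{proof}

\begin{proof}[Proof of Proposition \ref{level}]
Let $\delta=1/\lambda$ and choose $\alpha\in(d-1,m\beta)$. Let $X$ contain one point of the level set from each dyadic cube of side $\delta$ that meets it. Let $E$ be the union of the dyadic cubes of side $\delta$ on which $\sup|f|\ge c\eta$, with $c$ small. Since $|\nabla f|\lesssim\lambda$,
\[
\delta^k\#E\lesssim\eta^{-d-1}\lambda^m\|f\|_1 .
\]
Since $|f|\le1$, every $z\in X$ satisfies $|\{u\in Q:y(z,u)\in E\}|\gtrsim\eta$.

By Lemma \ref{cover}, Proposition \ref{incidence} applies with $\Lambda=C\eta^{-C}$ to the part of $X$ in each dyadic cube $D$ of side $2^{-r_*}$. Here we may replace $E$ by its part within a bounded distance of the projection of $D$ to $\R^d$. These parts have bounded overlap and $\beta>1$, so we can sum over $D$.
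\end{proof}

To sum over frequencies we use Bourgain's interpolation argument \cite{B85} (see also \cite{Lee}) in the following form.

\begin{lem}\label{sum}
Let $\mathcal R$ be an open subset of $\{(1/p,1/q):1<p<q<\infty\}$, and let $e(p,q)=a/p-b/q-\gamma$ with $a,b>0$. Let $T_\lambda$, $\lambda$ dyadic, be sublinear operators. Suppose that, at each point of $\mathcal R$,
\[
\|T_\lambda g\|_q\lesssim\lambda^{e(p,q)}|F|^{1/p}\qquad\text{whenever }|g|\le\mathbf 1_F .
\]
Then $\sum_\lambda|T_\lambda|$ is bounded from $L^p$ to $L^q$ at each point of $\mathcal R$ where $e=0$.
\end{lem}

\begin{proof}
Take two nearby points, collinear with the given one, at which $e>0$ and $e<0$. Use the first for $\lambda\le\lambda_0$ and the second for $\lambda>\lambda_0$, and optimize $\lambda_0$ in Chebyshev's inequality. This gives restricted weak type on $\mathcal R\cap\{e=0\}$. Both $p$ and $q$ vary along this line and $p<q$, so the Marcinkiewicz theorem gives strong type.
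\end{proof}

\begin{proof}[Proof of Theorem \ref{LS}]
Let $f\in\mathcal F_\lambda\cap L^1$, let $C$ be the constant in Proposition \ref{level}, and let $\lambda\ge C$. Put $p_\beta=C+1$ and take $p>p_\beta$. Summing over dyadic $\eta$ gives
\[
\|\cA f\|_{L^{\beta p}(\R^d\times I)}^{\beta p}\lesssim\lambda^{-d-1}(\lambda^m\|f\|_1)^\beta .
\]
By \eqref{bernstein}, $\|\cA f\|_\infty\lesssim\min\{1,\lambda^m\|f\|_1\}\le(\lambda^m\|f\|_1)^{1/p}$. So H\"older's inequality gives
\begin{equation}\label{single}
\|\cA f\|_{L^q(\R^d\times I)}\lesssim\lambda^{\frac mp-\frac{d+1}q}\|f\|_1^{1/p},\qquad p>p_\beta,\ q\ge\beta p .
\end{equation}

If $|g|\le\mathbf 1_F$, then $\lambda^\gamma P_\lambda(1-\Delta)^{-\gamma/2}g$ is a bounded multiple of a function in $\mathcal F_\lambda$, and its $L^1$ norm is $O(|F|)$. By \eqref{single}, Lemma \ref{sum} applies to $T_\lambda=\cA P_\lambda(1-\Delta)^{-\gamma/2}$, $\lambda\ge C$, in the region $p>p_\beta$, $\beta p<q<\infty$. The frequencies $O(1)$ are handled by Young's inequality. This proves \eqref{est-LS} for $\gamma=\frac mp-\frac{d+1}q$, and hence for all larger $\gamma$. The converse is in Proposition \ref{nece}.
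\end{proof}

\section{Proofs of Theorem \ref{max} and Corollary \ref{union}}\label{sec:max}

\begin{proof}[Proof of Theorem \ref{max}]
Fix $\beta$ with $(d-1)/m<\beta<d/m$, and let $p_0=p_\beta$. The set $\{\cM f>\eta\}$ is contained in the projection to $\R^d$ of the set in Proposition \ref{level}. So its measure is at most $C\eta^{-C}\lambda^{-d}(\lambda^m\|f\|_1)^\beta$. As in the proof of \eqref{single},
\[
\|\cM f\|_q\lesssim\lambda^{\frac mp-\frac dq}\|f\|_1^{1/p},\qquad f\in\mathcal F_\lambda,\ p>p_0,\ q\ge\beta p .
\]
We apply Lemma \ref{sum} to $T_\lambda=\cM P_\lambda$, and Young's inequality to the frequencies $O(1)$. It follows that $\cM$ maps $L^p$ to $L^{dp/m}$ for $p>p_0$.

On a unit cube, $\cM f$ depends only on the values of $f$ in a bounded dilate of that cube. Hence H\"older's inequality on each cube and the embedding $\ell^p\subset\ell^q$ give the bound for $p\le q\le dp/m$. The converse is in Proposition \ref{nece}.
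\end{proof}

\begin{proof}[Proof of Corollary \ref{union}]
We may assume $\alpha>0$. Let $0<s<\alpha$ and $\sigma>\dim_HF$. By Frostman's lemma there is a probability measure $\varrho$ on a compact set $T'\subset T$ with $\varrho(B(z,\rho))\lesssim\rho^s$. After restricting and dilating, we may assume that $T'\subset\R^d\times I$ lies in a dyadic cube of side $2^{-r_*}$.

Cover $F$ by small dyadic cubes whose side lengths, raised to the power $\sigma$, have sum at most $1$. By pigeonholing, there are arbitrarily small $\delta=2^{-n}$ and a union $E$ of at most $\delta^{-\sigma}$ cubes of side $\delta$ such that
\[
|\{u\in Q:y(z,u)\in E\}|\gtrsim n^{-2}
\]
for all $z$ in a set of $\varrho$-measure $\gtrsim n^{-2}$. By the discrete Frostman lemma \cite[Appendix A]{FO}, this set contains a $\delta$-set $X$ with
\[
\#X\gtrsim n^{-2}\delta^{-s},\qquad\#(X\cap B(z,\rho))\lesssim(\rho/\delta)^s\quad(\rho\ge\delta).
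\]
If $s\le d-1$, Proposition \ref{incidence} gives $s\le(\sigma-k)\beta$ for every $\beta>(d-1)/m$. This proves the first assertion.

Suppose now that $T$ has packing dimension $\alpha$. Given $s'>\alpha$, we can also arrange that $T'$ has upper box dimension less than $s'$. Replace $X$ by a uniform subset. Then
\[
si-o(n)\le a(i)\le s'i+O(1)\qquad(r_*\le i\le n).
\]
Given $\epsilon>0$, choose $M$ with $2^{-M}\le\epsilon$. If $s'-s$ is small enough, Lemma \ref{window} applies on each of the intervals $[\lceil2^{-i-1}n\rceil,\lceil2^{-i}n\rceil]$, $0\le i<M$. We use the trivial bound on the remaining scales. By \eqref{product}, there is $G$ with $\PP(G)\ge1-\delta^c$ and $\mult(G)\le\delta^{-\max\{\alpha-m,0\}-C\epsilon}$. Now \eqref{count}, applied to the pairs in $G$ with $y(z,u)\in E$, gives
\[
\sigma\ge k+s-\max\{\alpha-m,0\}-C\epsilon .
\]
Letting $s\to\alpha$ and $\epsilon\to0$ proves the second assertion.
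\end{proof}

\section{Necessary conditions}\label{sec:nec}

\begin{prop}\label{nece}
Let $1<p<\infty$. If \eqref{est-LS} holds, then $\gamma\ge\frac mp-\frac{d+1}q$. If $\cM$ is bounded from $L^p$ to $L^q$, then $p\le q\le dp/m$.
\end{prop}

\begin{proof}
Choose $\omega$ on $\R^m$ with $\widehat\omega\in C_c^\infty(\R^m\setminus\{0\})$ and $\omega(0)=1$. For $y=(y',y'')\in\R^k\times\R^m$, put
\[
f(y)=\overline{\varphi(-y')}\;\omega\big(\lambda(y''+\Phi(-y'))\big).
\]
Then $\|f\|_{L^p_\gamma}\lesssim\lambda^{\gamma-m/p}$ for every $\gamma\in\R$. For nonnegative integers $\gamma$ this follows by differentiation. For negative even integers it follows by writing $\omega=\Delta^{|\gamma|/2}\omega_1$ with $\omega_1$ Schwartz. The general case follows by interpolation.

We have $\cA f(0,1)=\int|\varphi|^2>0$ and $|\nabla\cA f|\lesssim\lambda$. So $|\cA f|\gtrsim1$ within distance $c/\lambda$ of $(0,1)$. Thus \eqref{est-LS} implies $\lambda^{-(d+1)/q}\lesssim\lambda^{\gamma-m/p}$, and the maximal estimate implies $\lambda^{-d/q}\lesssim\lambda^{-m/p}$. Letting $\lambda\to\infty$ gives $\gamma\ge\frac mp-\frac{d+1}q$ and $q\le dp/m$, respectively. Finally, $p\le q$ follows by testing $\cM$ on sums of widely separated translates of one function.
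\end{proof}

\begin{thebibliography}{99}

\bibitem{ALP} J. F. Adams, P. D. Lax and R. S. Phillips, \emph{On matrices whose real linear combinations are nonsingular}, Proc. Amer. Math. Soc. 16 (1965), 318--322.

\bibitem{BDH} D. Beltran, J. Duncan and J. Hickman, \emph{Off-diagonal estimates for the helical maximal function}, Proc. Lond. Math. Soc. 128 (2024).

\bibitem{BGHS} D. Beltran, S. Guo, J. Hickman and A. Seeger, \emph{Sharp $L^p$ bounds for the helical maximal function}, Amer. J. Math. 147 (2025).

\bibitem{B85} J. Bourgain, \emph{Estimations de certaines fonctions maximales}, C. R. Acad. Sci. Paris S\'er. I Math. 301 (1985), 499--502.

\bibitem{B86} J. Bourgain, \emph{Averages in the plane over convex curves and maximal operators}, J. Anal. Math. 47 (1986), 69--85.

\bibitem{CSWZ} A. Cohen, P. Shmerkin, H. Wang and D. Zakharov, \emph{Spread-out Furstenberg sets II: general configurations and fractal restricted projections}, arXiv:2610.13682.

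\bibitem{DM} L. van den Dries and C. Miller, \emph{Geometric categories and o-minimal structures}, Duke Math. J. 84 (1996), 497--540.

\bibitem{FO} K. F\"assler and T. Orponen, \emph{On restricted families of projections in $\R^3$}, Proc. Lond. Math. Soc. 109 (2014), 353--381.

\bibitem{GGGHMW} S. Gan, S. Guo, L. Guth, T. L. J. Harris, D. Maldague and H. Wang, \emph{On restricted projections to planes in $\R^3$}, Amer. J. Math. 148 (2026), 915--960.

\bibitem{GGW} S. Gan, S. Guo and H. Wang, \emph{A restricted projection problem for fractal sets in $\R^n$}, Camb. J. Math. 12 (2024).

\bibitem{GMO} S. Gan, D. Maldague and C. Oh, \emph{Sharp local smoothing estimates for curve averages}, arXiv:2507.09696.

\bibitem{GOS} S. Gan, C. Oh and J. Shin, \emph{Sharp helical maximal estimates in all dimensions}, arXiv:2610.37250.

\bibitem{Gr13} P. T. Gressman, \emph{$L^p$-nondegenerate Radon-like operators with vanishing rotational curvature}, arXiv:1308.1387.

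\bibitem{Gr16} P. T. Gressman, \emph{Generalized curvature for certain Radon-like operators of intermediate dimension}, arXiv:1609.02972.

\bibitem{GWZ} L. Guth, H. Wang and R. Zhang, \emph{A sharp square function estimate for the cone in $\R^3$}, Ann. of Math. 192 (2020), 551--581.

\bibitem{HK} S. Ham and H. Ko, \emph{Local smoothing and maximal estimates for average over surfaces of codimension 2 in $\R^4$}, arXiv:2507.22695.

\bibitem{HKLO} S. Ham, H. Ko, S. Lee and S. Oh, \emph{Remarks on dimension of unions of curves}, arXiv:2208.03272.

\bibitem{HNS} Y. Heo, F. Nazarov and A. Seeger, \emph{Radial Fourier multipliers in high dimensions}, Acta Math. 206 (2011), 55--92.

\bibitem{Ka} R. Kaufman, \emph{On Hausdorff dimension of projections}, Mathematika 15 (1968), 153--155.

\bibitem{KS} T. Keleti and P. Shmerkin, \emph{New bounds on the dimensions of planar distance sets}, Geom. Funct. Anal. 29 (2019), 1886--1948.

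\bibitem{KLO22} H. Ko, S. Lee and S. Oh, \emph{Maximal estimates for averages over space curves}, Invent. Math. 228 (2022), 991--1035.

\bibitem{KLO23} H. Ko, S. Lee and S. Oh, \emph{Sharp smoothing properties of averages over curves}, Forum Math. Pi 11 (2023), e4; arXiv:2105.01628.

\bibitem{Lee} S. Lee, \emph{Endpoint estimates for the circular maximal function}, Proc. Amer. Math. Soc. 131 (2003), 1433--1442.

\bibitem{OAI} OpenAI, \emph{Critical local smoothing for the three-dimensional wave equation} and \emph{Local smoothing for the Euclidean wave equation}, preprints, github.com/openai/math, 2026.

\bibitem{Or} T. Orponen, \emph{On arithmetic sums of Ahlfors-regular sets}, Geom. Funct. Anal. 32 (2022), 81--134.

\bibitem{OS} T. Orponen and P. Shmerkin, \emph{Spread-out Furstenberg sets I: the sticky case}, arXiv:2610.13677.

\bibitem{Sc} R. Schippa, \emph{Square function estimates for cones over quadratic manifolds}, arXiv:2502.13275.

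\bibitem{Schlag} W. Schlag, \emph{A generalization of Bourgain's circular maximal theorem}, J. Amer. Math. Soc. 10 (1997), 103--122.

\bibitem{SS} W. Schlag and C. D. Sogge, \emph{Local smoothing estimates related to the circular maximal theorem}, Math. Res. Lett. 4 (1997), 1--15.

\bibitem{So91} C. D. Sogge, \emph{Propagation of singularities and maximal functions in the plane}, Invent. Math. 104 (1991), 349--376.

\bibitem{St76} E. M. Stein, \emph{Maximal functions. I. Spherical means}, Proc. Nat. Acad. Sci. U.S.A. 73 (1976), 2174--2175.

\bibitem{Wo00} T. Wolff, \emph{Local smoothing type estimates on $L^p$ for large $p$}, Geom. Funct. Anal. 10 (2000), 1237--1288.

\end{thebibliography}

\end{document}
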